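# The Mahler measure of the Rudin–Shapiro polynomials: power savings, short arcs and arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdélyi proved that the Rudin–Shapiro polynomial of length $n=2^k$ has Mahler measure $(1+o(1))\sqrt{2n/e}$. We replace $o(1)$ by $O(n^{-1/25})$. We obtain a corresponding power saving on all arcs down to the scale $1/n$, and for all moments of order $q>-1$. We also find the asymptotic Mahler measure in every degree, and prove that $n/2+O(n^{49/50})$ of the zeros lie in the open unit disk. This settles four problems of Erdélyi. The main tool is an explicit spectral gap that is uniform over the representations of $U(2)$.

## 1. Introduction

Let $P_0=Q_0=1$ and
$$P_{k+1}=P_k+z^{2^k}Q_k,\qquad Q_{k+1}=P_k-z^{2^k}Q_k.$$
Throughout, $k\ge1$ and $n=2^k$. We use the classical facts that $Q_k(z)=\pm z^{n-1}P_k(-1/z)$ and that $P_k(-1)=0$ for odd $k$.

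Write $\mathbb E_I$ for the average over $t$ in an interval $I$, and $\mathbb E=\mathbb E_{[0,2\pi]}$. Put
$$M_0(f,I)=\exp\mathbb E_I\log|f(e^{it})|,\qquad M_0(f)=M_0(f,[0,2\pi]).$$
Implied constants are absolute unless a subscript indicates otherwise.

### Previous results

To my knowledge, the best previous results are the following.

* Rodgers [8] proved Saffari's conjecture that $\mathbb E|P_k/\sqrt{2n}|^q\to(1+q/2)^{-1}$ for $q>0$. Even $q\le52$ had been treated by Doche and Habsieger [2]. Rodgers proves exponential decay in each fixed nontrivial irreducible representation of $U(2)$, without uniformity in the representation.
* Erdélyi [5] deduced that $M_0(P_k)\sim\sqrt{2n/e}$, with no rate.
* On subarcs, Erdélyi [4] proved $M_0(P_k,I)\gg\sqrt n$ for $|I|\ge n^{-1/2}(\log n)^{3/2}$. In [7] he found the order of magnitude of the positive moments for $|I|\ge32\pi/n$.
* Erdélyi [6] proved that $P_k$ has $o(n)$ zeros on the unit circle.

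Problems 5.2–5.5 of [7] ask, respectively:

* whether $P_k$ and $Q_k$ have $\gg n$ zeros in the open unit disk;
* whether they have $n/2+o(n)$ zeros there;
* whether $M_0(P_k,I)\gg\sqrt n$ for all $|I|\ge32\pi/n$;
* whether $M_0(|P_k|^2-n)\gg\sqrt n$.

### New results

Set
$$\delta=\tfrac12\log_2\tfrac{18}{17}=0.0412\ldots>\tfrac1{25}.$$

**Theorem 1.** Let $I$ be an interval with $2/n\le|I|\le2\pi$, and put $\lambda=n|I|$. Then
$$M_0(P_k,I)=\sqrt{2n/e}\;\exp\big(O(\lambda^{-\delta}\log\lambda)\big).$$
In particular,
$$M_0(P_k)=\sqrt{2n/e}\,\big(1+O(n^{-1/25})\big).$$
Moreover, for every real $q>-1$,
$$\mathbb E_I\left|\frac{P_k(e^{it})}{\sqrt{2n}}\right|^q=\frac1{1+q/2}+O_q\big(\lambda^{-\delta\min(1,1+q)}\big).$$
The same statements hold for $Q_k$.

Neither the range $q>-1$ nor the scale $1/n$ can be improved. Indeed, if $k$ is odd and $\pi\in I$, then the moments with $q\le-1$ are infinite, and Bernstein's inequality gives $M_0(P_k,I)\le n|I|\sqrt{2n}$. The exponent $\delta$ is not claimed to be optimal.

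**Theorem 2.** Each of $P_k$ and $Q_k$ has $n/2+O(n^{1-\delta/2})$ zeros in the open unit disk. Each has $O(n^{1-\delta/2})$ zeros on the unit circle, and these are simple.

Define the Rudin–Shapiro sequence by $r_0=1$, $r_{2\nu}=r_\nu$ and $r_{2\nu+1}=(-1)^\nu r_\nu$. Put
$$S_N(z)=\sum_{\nu<N}r_\nu z^\nu,\qquad W_N(z)=\left(\frac{|S_N(z)|^2+|S_N(-z)|^2}{2}\right)^{1/2}.$$
Thus $P_k=S_n$.

**Theorem 3.** There is an absolute constant $\eta>0$ such that the following hold.

(a) There is a Hölder continuous, $1$-periodic function $\Phi:\mathbb R\to(0,1]$ such that, for all $N\ge1$,
$$M_0(S_N)=\sqrt{2N/e}\,\big(\Phi(\log_2N)+O(N^{-\eta})\big).$$
It is determined by $\Phi(\log_2N)=M_0(W_N)/\sqrt N$. It is not constant: $\Phi(0)=1$ and $\Phi(\log_23)=(1+\sqrt5)/(2\sqrt3)$.

(b) $M_0(|P_k|^2-n)=(n/e)\big(1+O(n^{-\eta})\big)$.

Thus all four problems have affirmative answers.

The proofs rest on a quantitative form of Rodgers's theorem. Let
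$$G(t)=\frac1{\sqrt2}\begin{pmatrix}1&e^{it}\\1&-e^{it}\end{pmatrix},\qquad G_k(t)=G(2^{k-1}t)\cdots G(2t)G(t),\qquad G_0=\mathrm{Id}.$$
With $\psi_0=(1,1)^T/\sqrt2$, the recursion says
$$\psi_k(t):=G_k(t)\psi_0=\binom{a(t)}{b(t)},\qquad a=\frac{P_k(e^{it})}{\sqrt{2n}},\quad b=\frac{Q_k(e^{it})}{\sqrt{2n}}.$$
In particular $|a|^2+|b|^2=1$.

**Theorem 4.** Let $\rho$ be a unitary representation of $U(2)$ on a finite-dimensional space $V$, and let $\Pi=\int\rho(g)\,dg$ be its Haar average. The following hold with constants independent of $\rho$.

(a) If $0<|I|\le2\pi$, then $\|\mathbb E_I\rho(G_k)-\Pi\|_{\rm op}\ll(n|I|)^{-\delta}$.

(b) Suppose $\rho$ is trivial on scalar matrices. For $0\le j\le k$, $\xi\in V$ and $w\in L^2(\mathbb R/2\pi\mathbb Z;V)$,
$$\big|\mathbb E\langle(\rho(G_k(t))-\Pi)\xi,\,w(2^jt)\rangle\big|\ll2^{-\delta j}\,|\xi|\,(\mathbb E|w|^2)^{1/2}.$$

The matrix product, the transfer operator of §2 and its even–odd splitting come from Rodgers [8]. Estimates uniform in the representation go back to Dolgopyat [3], who proved exponential mixing for compact group extensions of expanding maps under a non-integrability condition. We do not use the theorems of either paper. Instead we construct a quadratic form that the transfer operator contracts by the factor $17/18$ at every step.

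## 2. An energy inequality

Let $\rho$ be an irreducible unitary representation of $U(2)$ on $V$, with $\dim V=2\ell+1$. Let
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Extend $d\rho$ complex-linearly and put $J_p=d\rho(\sigma_p/2)$. We use the following standard facts. Each $J_p$ is Hermitian with eigenvalues $-\ell,-\ell+1,\dots,\ell$. We have $J_1^2+J_2^2+J_3^2=\ell(\ell+1)$. Finally, $d\rho(\mathrm{Id}/2)$ is a real scalar $\mu$. Hence
$$U(t):=\rho(G(t))=\rho(G(0))\,e^{it(\mu-J_3)},\tag{1}$$
and the eigenvalues of $\mu-J_3$ are integers.

In this section $c=\cos t$ and $s=\sin t$. Direct multiplication gives, for $x\in\mathbb R^3$,
$$G(t)(x\cdot\sigma)G(t)^{-1}=(R(t)x)\cdot\sigma,\qquad R(t)=\begin{pmatrix}0&0&1\\-s&-c&0\\c&-s&0\end{pmatrix}.\tag{2}$$
The same identity holds with $U,J$ in place of $G,\sigma$.

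We work with $2\pi$-periodic Lipschitz functions $f:\mathbb R\to V$, and write $\|f\|^2=\mathbb E|f|^2$. Define the transfer operator by
$$(\mathcal Lf)(2t)=\tfrac12\big(U(t)f(t)+U(t+\pi)f(t+\pi)\big),$$
and put $D=-i\,d/dt-\mu$. For a real symmetric $3\times3$ matrix function $A(t)$, write
$$[A](f,g)=\operatorname{Re}\,\mathbb E\sum_{p,p'}A_{pp'}\langle J_pf,J_{p'}g\rangle,\qquad[A](f)=[A](f,f).$$
Let
$$\Gamma=\begin{pmatrix}0&0&c\\0&0&s\\c&s&0\end{pmatrix},\qquad B_-=\begin{pmatrix}0&s&0\\s&-c&0\\0&0&c\end{pmatrix},$$
$$B_+=\operatorname{diag}(12,13,13)-\Gamma,\qquad B=B_++B_-,\qquad C=\operatorname{diag}(14,12,12)-\Gamma.$$
Then
$$R(t)C(t)R(t)^T=B(2t).\tag{3}$$
To check this, write $C=12\,\mathrm{Id}+2e_1e_1^T-xe_3^T-e_3x^T$ with $x=(c,s,0)^T$, and use
$$Re_1=(0,-s,c)^T,\qquad Re_3=e_1,\qquad Rx=(0,-\sin2t,\cos2t)^T.$$
Since $\|\Gamma\|_{\rm op}=1$, the eigenvalues of $C$, and hence those of $B$, lie in $[11,15]$. Therefore
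$$11\,\ell(\ell+1)\|f\|^2\le[B](f)\le15\,\ell(\ell+1)\|f\|^2.\tag{4}$$
Define the energy
$$\mathcal E(f)=4\|(2D+J_1)f\|^2+[B](f).$$

**Proposition 5.** $\mathcal E(\mathcal Lf)\le\frac{17}{18}\mathcal E(f)$.

*Proof.* The operator $Tf(t)=\rho(\sigma_3)f(t+\pi)$ is a unitary involution. It commutes with $D$ and $J_3$. It anticommutes with $J_1$, with $J_2$, and with multiplication by $c$ or $s$. Put
$$u=\tfrac12(f+Tf),\qquad v=\tfrac12(f-Tf).$$

*Step 1: the energy of $\mathcal Lf$.* Since $G(t+\pi)=G(t)\sigma_3$, we have $(\mathcal Lf)(2t)=U(t)u(t)$. Differentiating and using (1) gives
$$2(D\mathcal Lf)(2t)=U(t)(D-J_3)u(t).$$
By (2), $J_1U=UJ_3$, so $((2D+J_1)\mathcal Lf)(2t)=U(t)Du(t)$. By (2) and (3), $[B](\mathcal Lf)=[C](u)$. Thus
$$\mathcal E(\mathcal Lf)=4\|Du\|^2+[C](u).\tag{5}$$

*Step 2: the energy of $f$.* The operator $\sum(B_+)_{pp'}J_{p'}J_p$ commutes with $T$, and the corresponding operator for $B_-$ anticommutes with $T$. The two eigenspaces of $T$ are orthogonal, so
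$$[B](f)=[B_+](u)+[B_+](v)+2[B_-](u,v).\tag{6}$$
In the same way,
$$\begin{aligned}\|(2D+J_1)f\|^2&=\|2Du+J_1v\|^2+\|2Dv+J_1u\|^2\\&=4\|Du\|^2+4\|Dv\|^2+\|J_1u\|^2+\|J_1v\|^2+8X,\end{aligned}$$
where, by integration by parts,
$$X=\operatorname{Re}\mathbb E\langle Du,J_1v\rangle=\operatorname{Re}\mathbb E\langle J_1u,Dv\rangle.$$
These two expressions for $X$ give
$$6X\ge-\tfrac{50}{17}\|Du\|^2-\tfrac{153}{50}\|J_1v\|^2,\qquad2X\ge-4\|Dv\|^2-\tfrac14\|J_1u\|^2.$$
As $4\cdot\frac{103}{50}<\frac{33}4$, it follows that
$$4\|(2D+J_1)f\|^2\ge\tfrac{18}{17}\cdot4\|Du\|^2+3\|J_1u\|^2-\tfrac{33}4\|J_1v\|^2.$$
Combining this with (5) and (6), we get
$$\mathcal E(f)-\tfrac{18}{17}\mathcal E(\mathcal Lf)\ge[A_1](u)+[A_2](v)+2[B_-](u,v),\tag{7}$$
where
$$A_1=\tfrac1{17}\big(\operatorname{diag}(3,5,5)+\Gamma\big),\qquad A_2=\operatorname{diag}(\tfrac{15}4,13,13)-\Gamma.$$

*Step 3: positivity.* It suffices to prove that
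$$x^TA_1x+y^TA_2y+2y^TB_-x\ge0\qquad(x,y\in\mathbb R^3).\tag{8}$$
Indeed, applying (8) to the real and imaginary parts of each coordinate of $(J_pu(t))_p$ and $(J_pv(t))_p$ shows that the right side of (7) is nonnegative.

From $y^T\Gamma y\le c^2y_1^2+y_2^2+2y_3^2$ we get
$$y^TA_2y\ge(\tfrac{11}4+s^2)y_1^2+12y_2^2+11y_3^2.$$
Also $B_-x=(sx_2,\ sx_1-cx_2,\ cx_3)^T$. Complete the squares in $y$ and use $(sx_1-cx_2)^2\le2s^2x_1^2+2c^2x_2^2$. This gives
$$y^TA_2y+2y^TB_-x\ge-\frac{s^2}6x_1^2-\Big(\frac{4s^2}{11+4s^2}+\frac{1-s^2}6\Big)x_2^2-\frac1{11}x_3^2.$$
The bracket increases with $s^2\in[0,1]$, since $44/225>1/6$. It is therefore at most $4/15$.

On the other hand, $x^T\Gamma x\ge-3c^2x_1^2-\frac13x_2^2-\frac{10}3x_3^2$, so
$$x^TA_1x\ge\tfrac3{17}s^2x_1^2+\tfrac{14}{51}x_2^2+\tfrac5{51}x_3^2.$$
Since $\frac3{17}>\frac16$, $\frac{14}{51}>\frac4{15}$ and $\frac5{51}>\frac1{11}$, (8) follows. ∎

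## 3. Proof of Theorem 4

Decompose $V$ orthogonally into irreducible summands. Trivial summands contribute nothing. Taking the maximum over summands in (a), and using Cauchy–Schwarz in (b), we may assume that $\rho$ is irreducible and nontrivial. Then $\Pi=0$.

**The case $|\mu|>\ell$.** This case occurs only in (a). The eigenvalues of $\mu-J_3$ are nonzero integers of one sign. By (1), every frequency of $\rho(G_k(t))$ has modulus at least $n-1$.

Bohr's inequality states that $\|F\|_\infty\ll\|F'\|_\infty/\nu$ for a trigonometric polynomial $F$ with no frequencies in $(-\nu,\nu)$. Apply it to the mean-zero antiderivative of $\langle\rho(G_k)\xi,\xi'\rangle$, for unit vectors $\xi,\xi'$. Together with the trivial bound, this gives
$$\|\mathbb E_I\rho(G_k)\|_{\rm op}\ll\min\big(1,(n|I|)^{-1}\big),$$
which implies (a).

**The case $|\mu|\le\ell$.** Here $\ell\ge1/2$. By (4),
$$\ell^2\|f\|^2\ll\mathcal E(f)\ll\|f'\|^2+\ell^2\|f\|^2.$$
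Since $17/18=2^{-2\delta}$, Proposition 5 gives
$$\|\mathcal L^jf\|\ll2^{-\delta j}\big(\|f\|+\ell^{-1}\|f'\|\big).\tag{9}$$
By induction on $j$,
$$\mathcal L^jf(t)=2^{-j}\sum_{\substack{\tau\bmod2\pi\\2^j\tau\equiv t}}\rho(G_j(\tau))f(\tau).\tag{10}$$
Since $G_k(t)=G_{k-j}(2^jt)G_j(t)$, the average in (b) equals $\mathbb E\langle\mathcal L^j\xi,\rho(G_{k-j})^{-1}w\rangle$. So (b) follows from (9).

For (a), let $|\xi|=1$. Let $\phi$ be a Lipschitz function supported in an interval of length $h\le2\pi$, with $|\phi|\le1$ and $|\phi'|\le3/h$. We claim that
$$\Big|\int\phi(t)\rho(G_k(t))\xi\,dt\Big|\ll h(nh)^{-\delta}.\tag{11}$$
Choose $j\ge0$ with $\pi<2^jh\le2\pi$. If $j\ge k$, the claim is trivial.

Otherwise extend $\phi$ periodically and put $g=\mathcal L^j(\phi\xi)$. At most one term in (10) is nonzero. Since $\|U'\|_{\rm op}\le2\ell$, we have almost everywhere
$$|g|\le2^{-j},\qquad|g'|\le2^{-2j}(3/h+2\ell\cdot2^j)\ll\ell\,2^{-j}.$$
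The integral in (11) equals $2\pi\,\mathbb E\mathcal L^{k-j}g$, which is $O(2^{-j}2^{-\delta(k-j)})$ by (9). This proves (11).

Finally, take as nodes the points of $I$ at distance $2^{-p}|I|$ from an endpoint, for $p\ge1$. The piecewise linear hat functions with these nodes sum to $1$ on the interior of $I$. Each satisfies the hypotheses of (11). For each $p$ there are at most two of them, with $h\asymp2^{-p}|I|$. Summing (11) gives (a). ∎

### Monomials

We shall apply Theorem 4 to
$$\rho(g)=g^{\otimes m}\otimes\bar g^{\otimes m},\qquad\xi=\psi_0^{\otimes2m}.\tag{12}$$
This representation is trivial on scalar matrices. The monomial $a^pb^{m-p}\,\overline{a^{p'}b^{m-p'}}$ occurs in $\binom mp\binom m{p'}$ coordinates of $\rho(G_k)\xi$. Let $w$ be the average of the corresponding basis vectors. Then
$$a^pb^{m-p}\,\overline{a^{p'}b^{m-p'}}=\langle\rho(G_k)\xi,w\rangle,\qquad|w|=\binom mp^{-1/2}\binom m{p'}^{-1/2}.\tag{13}$$
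The main term $\langle\Pi\xi,w\rangle$ is the mean of the monomial over the unit sphere of $\mathbb C^2$. It vanishes if $p\ne p'$. On that sphere $|b|^2$ is uniformly distributed in $[0,1]$. In particular,
$$\mathbb E_I|b|^{2m}=\frac1{m+1}+O\big((n|I|)^{-\delta}\big)\qquad\text{uniformly in }m\ge0.\tag{14}$$

## 4. Small values

We have $-2iG'(t)=(\mathrm{Id}-\sigma_1)G(t)$. By (2) and the product rule,
$$-2i\psi_k'=(n-1-\Omega\cdot\sigma)\psi_k,$$
where
$$\Omega=\sum_{j=0}^{k-1}2^j\omega_j,\qquad\omega_j=R(2^{k-1}t)\cdots R(2^{j+1}t)e_1.$$
The first coordinate of this identity reads
$$-2ia'=(n-1-\Omega_3)a-\zeta b,\qquad\zeta=\Omega_1-i\Omega_2.\tag{15}$$

The $\omega_j$ are unit vectors. We have $\omega_{k-1}=e_1$, and $\omega_{k-2}\perp e_1$ if $k\ge2$. The remaining terms of $\Omega$ have total length less than $n/4$. For $j\le k-2$, the shift $t\mapsto t+\pi/2^{j+1}$ changes the sign of $\omega_j$. Hence
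$$|\Omega|<n,\qquad|\zeta|\ge\Omega_1\ge n/4,\qquad\mathbb E\,\Omega_3=0.\tag{16}$$
It follows that
$$|a'|\ge\tfrac n8|b|-n|a|.\tag{17}$$
In particular, every real zero of $a$ is simple. Bernstein's inequality also gives $|a'|\le n$ and $|a''|\le n^2$.

**Lemma 6.** Let $\Delta$ be a closed interval of length at most $1/(20n)$. Suppose $|a|$ attains its minimum $\alpha=\alpha_\Delta$ on $\Delta$ at $t_0$, and put $\tau=n|t-t_0|$. Then
$$\alpha+\tau\ll|a(t)|\le\alpha+\tau\qquad(t\in\Delta).$$

*Proof.* The upper bound follows from $|a'|\le n$. If $\alpha>1/50$, the lower bound is clear because $\tau\le1/20$. Otherwise (17) gives $|a'(t_0)|\ge n/10$. Taylor's formula then gives
$$2|a(t)|\ge|a(t)-a(t_0)|\ge\tau/10-\tau^2/2\ge\tau/20.$$
Combine this with $|a(t)|\ge\alpha$. ∎

## 5. Proof of Theorem 1

For $m\ge1$, Lemma 6 gives
$$\int_\Delta|b|^{2m}\,dt\le\int_\Delta e^{-m|a|^2}dt\ll\frac1{n\sqrt m}.$$
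Covering $I$ by $O(\lambda)$ such intervals shows that $\mathbb E_I|b|^{2m}\ll m^{-1/2}$. Together with (14), this gives
$$\varepsilon_m:=\mathbb E_I|b|^{2m}-\frac1{m+1}\ll\min(\lambda^{-\delta},m^{-1/2}).\tag{18}$$

As in [4], expand $\log|a|^2=-\sum_{m\ge1}|b|^{2m}/m$. By monotone convergence,
$$\mathbb E_I\log|a|^2=-1-\sum_{m\ge1}\frac{\varepsilon_m}m=-1+O(\lambda^{-\delta}\log\lambda),\tag{19}$$
where we split the sum at $m=\lambda^{2\delta}$. This proves the assertions about $M_0$.

For $q>-1$, expand
$$|a|^q=\sum_{m\ge0}(-1)^m\binom{q/2}m|b|^{2m}.$$
The coefficients are $O_q(m^{-1-q/2})$ for $m\ge1$. Termwise integration is valid because $\sum m^{-3/2-q/2}<\infty$. Thus
$$\mathbb E_I|a|^q=\int_0^1(1-x)^{q/2}dx+O_q\Big(\sum_{m\ge1}m^{-1-q/2}\min(\lambda^{-\delta},m^{-1/2})\Big).$$
The error is $O_q(\lambda^{-\delta})$ for $q>0$, and $O_q(\lambda^{-\delta(1+q)})$ for $-1<q<0$. The case $q=0$ is trivial.

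The statements for $Q_k$ follow from $|Q_k(e^{it})|=|P_k(-e^{it})|$. ∎

## 6. Proof of Theorem 2

Since $Q_k(z)=\pm z^{n-1}P_k(-1/z)$, it suffices to treat $P_k$. Let $Z_{\rm in},Z_{\rm on},Z_{\rm out}$ count its zeros inside, on and outside the unit circle. Their sum is $n-1$.

Divide $[0,2\pi]$ into $126n$ equal intervals $\Delta$, so that Lemma 6 applies to each. Put
$$K=\lceil n^\delta\rceil,\qquad\Sigma=\sum_\Delta e^{-K\alpha_\Delta^2}.$$

*Zeros on the circle.* On $\Delta$ we have $|a|^2\le2\alpha^2+2\tau^2$, so
$$\int_\Delta e^{-K|a|^2/2}dt\gg\frac{e^{-K\alpha_\Delta^2}}{n\sqrt K}.$$
The function $e^{-K|a|^2/2}=e^{-K/2}\sum_m(K/2)^m|b|^{2m}/m!$ is a convex combination of the functions $|b|^{2m}$. By (14), its mean is
$$\int_0^1e^{-Kx/2}dx+O(n^{-\delta})\ll n^{-\delta}.$$
Therefore
$$\Sigma\ll n\sqrt K\,n^{-\delta}\ll n^{1-\delta/2}.\tag{20}$$
By Lemma 6, each $\Delta$ contains at most one zero of $a$, and by (17) that zero is simple. Hence $Z_{\rm on}\le\Sigma\ll n^{1-\delta/2}$.

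*Zeros off the circle.* The mean of $2\operatorname{Re}\frac{e^{it}}{e^{it}-z_0}-1$ is $1$, $0$ or $-1$ according as $|z_0|<1$, $|z_0|=1$ or $|z_0|>1$. Summing over the zeros $z_0$ of $P_k$, and then using (15) and (16), we get
$$Z_{\rm in}-Z_{\rm out}=\mathbb E\big(2\operatorname{Im}(a'/a)-(n-1)\big)=-\mathbb E\operatorname{Re}(\zeta b/a).\tag{21}$$

The derivative of $\operatorname{Im}(a'\bar a)$ is $\operatorname{Im}(a''\bar a)$. Hence, on $\Delta$,
$$|\operatorname{Im}(a'\bar a)|\le n\alpha+n\tau(\alpha+\tau).$$
By Lemma 6, $|\operatorname{Im}(a'/a)|\ll n\big(1+\alpha(\alpha+\tau)^{-2}\big)$ almost everywhere on $\Delta$. This has integral $O(1)$ over $\Delta$, also when $\alpha=0$. By (15),
$$\int_\Delta|\operatorname{Re}(\zeta b/a)|\,dt\ll1.\tag{22}$$

Now write
$$\frac ba=\sum_{m=0}^{K-1}\bar ab|b|^{2m}+|b|^{2K}\frac ba.$$
On $\Delta$ we have $|b|^{2K}\le e^{-K\alpha_\Delta^2}$. By (22), the last term therefore contributes $O(\Sigma)$ to (21).

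The monomial $\bar ab|b|^{2m}=b^{m+1}\overline{ab^m}$ has the form (13) with $|w|=(m+1)^{-1/2}$ and main term zero. By the definition of $\Omega$, we have $\zeta(t)=\sum_{j<k}2^j\zeta_j(2^jt)$, where each $\zeta_j$ is $2\pi$-periodic and $|\zeta_j|\le1$. Theorem 4(b), applied with the functions $\bar\zeta_jw$, gives
$$\sum_{m<K}\big|\mathbb E\,\zeta\,\bar ab|b|^{2m}\big|\ll\sum_{m<K}(m+1)^{-1/2}\sum_{j<k}2^{(1-\delta)j}\ll\sqrt K\,n^{1-\delta}.$$
With (20), this shows that $Z_{\rm in}-Z_{\rm out}\ll n^{1-\delta/2}$, and the theorem follows. ∎

## 7. Proof of Theorem 3

In place of Lemma 6 we use a standard estimate of Cartan type. Local zero counting by Jensen's formula is also used in [5].

**Lemma 7.** For every $A\ge1$ there is $\gamma\in(0,1)$ with the following property. Let $f$ be a trigonometric polynomial of degree at most $N$, where $N\ge1$, with $|f|\le A$. Suppose every interval of length $A/N$ contains a point where $|f|\ge1/A$. Then $\mathbb E|f|^{-\gamma}\ll_A1$.

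*Proof.* Suppose $|f(t_0)|\ge1/A$, and put $F(x)=f(t_0+Ax/N)$. The maximum principle gives $|f(t)|\le Ae^{N|\operatorname{Im}t|}$, so $|F|\le Ae^{4A}$ for $|x|\le4$. By Jensen's formula, $F$ has at most $d$ zeros $x_p$ in $|x|<2$, where $d=d(A)\ge1$.

Divide $F$ by its Blaschke product for this disk. The quotient has no zeros in the disk, is bounded by $Ae^{4A}$, and has modulus at least $1/A$ at $0$. Harnack's inequality now gives
$$|F(x)|\gg_A\prod_p|x-x_p|\qquad(|x|\le1).$$
By Hölder's inequality, $\int_{-1}^1|F|^{-1/(2d)}dx\ll_A1$. Finally, cover $[0,2\pi]$ by $O(N)$ intervals $[t_0-A/N,t_0+A/N]$ of this kind. ∎

We shall combine the lemma with the elementary inequalities
$$(1-y)^p\le(py)^{-\gamma/2},\qquad\log(1+x)\le x^\gamma/\gamma,\tag{23}$$
valid for $0<y\le1$, $p\ge1$ and $x\ge0$.

### Part (a)

Let $m=2^j$. By induction on $j$, the $\nu$-th block of $m$ consecutive terms of the Rudin–Shapiro series is
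$$\beta_\nu=r_\nu z^{\nu m}P_j\quad(\nu\text{ even}),\qquad\beta_\nu=r_\nu z^{\nu m}Q_j\quad(\nu\text{ odd}).\tag{24}$$
An interval of integers is a disjoint union of dyadic blocks, with at most two of each length. This gives the classical bound
$$|S_N-S_{N'}|\ll|N-N'|^{1/2}\qquad(|z|=1);\tag{25}$$
see [1] for the sharp constant. By the triangle inequality, the same bound holds for $W_N-W_{N'}$. In particular $|S_N|,W_N\ll\sqrt N$.

*Step 1: a negative moment.* We show that, for some absolute $\gamma\in(0,1)$,
$$\mathbb E|S_N/\sqrt N|^{-\gamma}\ll1.\tag{26}$$

Put $d_\nu=r_\nu r_{\nu+1}$. Then $d_{2\nu}=(-1)^\nu$ and $d_{2\nu+1}=(-1)^\nu d_\nu$. By induction on $p\ge0$, the signs $d_\nu$ alternate along each progression $\nu+1\equiv2^p\pmod{2^{p+1}}$. So, for even $L\ge2$, the sums of $d_\nu$ over even $\nu<L-1$ and over odd $\nu<L-1$ are both $O(\log L)$. By (24), on the unit circle,
$$\sum_{\nu<L}|\beta_\nu|^2=mL,\qquad\sum_{\nu<L-1}\beta_{\nu+1}\bar\beta_\nu\ll m\log L.$$

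Let $F$ be the Fejér kernel of degree $m-1$, centred at an arbitrary point $t_0$, with $\mathbb EF=1$. Non-adjacent blocks are orthogonal with respect to the weight $F$. Hence
$$\mathbb E\,F|S_{mL}|^2=m\big(L+O(\log L)\big).$$

Fix a large absolute constant $L_0$. For $N\ge L_0$, choose $m=2^j$ with $L_0\le N/m<2L_0$, and let $L$ be the largest even integer not exceeding $N/m$. By (25), $|S_N-S_{mL}|\ll\sqrt m$. So $\mathbb E\,F|S_N|^2\ge N/2$ if $L_0$ is large enough.

We have $|S_N|^2\ll N$, and $F$ has mass $O(1/x)$ at distance more than $x/m$ from $t_0$ on the circle. Therefore $|S_N|^2\ge N/4$ at some point within $O(1/N)$ of $t_0$. For $N<L_0$ this conclusion follows from Parseval's identity. Lemma 7 now gives (26).

*Step 2: continuity.* Since $W_N\ge|S_N|/\sqrt2$, (26) also holds for $W_N$. Let $N\le N'\le2N$. By (25), (26) and the second inequality in (23), both
$$\log\frac{M_0(S_N)}{\sqrt N}\qquad\text{and}\qquad\log\frac{M_0(W_N)}{\sqrt N}$$
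change by $O((N'/N-1)^{\gamma/2})$ when $N$ is replaced by $N'$.

The recursion gives $S_{2N}(z)=S_N(z^2)+zS_N(-z^2)$, and hence
$$W_{2N}(z)=\sqrt2\,W_N(z^2)\qquad(|z|=1).\tag{27}$$
So the formula $\Phi(\log_2N-p)=M_0(W_N)/\sqrt N$, for $p\in\mathbb Z$, consistently defines a $1$-periodic function on a dense subset of $\mathbb R$. By the preceding estimate, $\log\Phi$ is Hölder continuous there. It therefore extends to a Hölder continuous function on $\mathbb R$.

Since $\mathbb EW_N^2=N$, Jensen's inequality gives $\Phi\le1$. The two stated values follow from $W_1=1$ and $W_3(e^{it})^2=3+2\cos2t$; the latter function has Mahler measure $(3+\sqrt5)/2$.

*Step 3: the asymptotic formula.* Suppose first that $N=mL$, with $m=2^j\ge2$ and $L\ge1$ arbitrary. Let $S_L^{\rm e}$ and $S_L^{\rm o}$ be the even and odd parts of $S_L$. By (24),
$$S_N(z)=S_L^{\rm e}(z^m)P_j(z)+S_L^{\rm o}(z^m)Q_j(z),\qquad|S_L^{\rm e}|^2+|S_L^{\rm o}|^2=W_L^2.$$
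Define, for almost every $t$, the unit vector $v(t)=\overline{(S_L^{\rm e},S_L^{\rm o})}^{\,T}/W_L$, evaluated at $e^{it}$. Put $v^\perp=(-\bar v_2,\bar v_1)^T$. By (27),
$$Y:=\frac{|S_N|^2}{2W_N^2}=|\langle\psi_j(t),v(mt)\rangle|^2,\qquad1-Y=|\langle\psi_j(t),v^\perp(mt)\rangle|^2.$$

Apply Theorem 4(b) with $k=j$, with the representation (12) of order $p$, and with $w=(v^\perp)^{\otimes p}\otimes\overline{v^\perp}^{\,\otimes p}$. Uniformly in $p$, this gives
$$\mathbb E(1-Y)^p=\frac1{p+1}+O(m^{-\delta}).$$
Also $Y\gg|S_N|^2/N$, so (23) and (26) give $\mathbb E(1-Y)^p\ll p^{-\gamma/2}$. Summing as in (19), we obtain $\mathbb E\log Y=-1+O(m^{-\delta}\log m)$. That is,
$$M_0(S_N)=\sqrt{2/e}\;M_0(W_N)\exp\big(O(m^{-\delta}\log m)\big).$$

For general large $N$, choose $m=2^j\asymp\sqrt N$ and round $N$ up to a multiple of $m$. By Step 2, this changes both normalized logarithms by $O(N^{-\gamma/4})$. This proves (a).

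### Part (b)

Put $f=|P_k(e^{it})|^2/n-1=1-2|b|^2$. By (14),
$$\mathbb E_If^2=\tfrac13+O\big((n|I|)^{-\delta}\big).$$
So, for large $k$, Lemma 7 applies to $f$ with $N=n$ and an absolute $A$. By (23), $\mathbb E(1-f^2)^p\ll p^{-\gamma/2}$ for some absolute $\gamma\in(0,1)$.

Next, $(1-f^2)^p=4^p|a^pb^p|^2$ and $4^p\binom{2p}p^{-1}\ll\sqrt p$. Also $\int_0^1(1-x^2)^pdx\ll p^{-1/2}$. By (13) and Theorem 4(a),
$$\mathbb E(1-f^2)^p-\int_0^1(1-x^2)^pdx\ll\min\big(\sqrt p\,n^{-\delta},\,p^{-\gamma/2}\big).$$
Divide by $p$ and sum over $p\ge1$, splitting the sum at $p=n^\delta$. This gives
$$\mathbb E\log f^2=\int_0^1\log x^2\,dx+O(n^{-\gamma\delta/2})=-2+O(n^{-\gamma\delta/2}),$$
which proves (b). ∎

## References

[1] P. Balister, *Bounds on Rudin–Shapiro polynomials of arbitrary degree*, arXiv:1909.08777.

[2] C. Doche and L. Habsieger, *Moments of the Rudin–Shapiro polynomials*, J. Fourier Anal. Appl. 10 (2004).

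[3] D. Dolgopyat, *On mixing properties of compact group extensions of hyperbolic systems*, Israel J. Math. 130 (2002).

[4] T. Erdélyi, *The Mahler measure of the Rudin–Shapiro polynomials*, Constr. Approx. 43 (2016); arXiv:1406.2233.

[5] T. Erdélyi, *The asymptotic value of the Mahler measure of the Rudin–Shapiro polynomials*, arXiv:1708.01189.

[6] T. Erdélyi, *On the oscillation of the modulus of the Rudin–Shapiro polynomials on the unit circle*, Mathematika 66 (2020); arXiv:1702.06198.

[7] T. Erdélyi, *The $L_q$ norm of the Rudin–Shapiro polynomials on subarcs of the unit circle*, arXiv:2311.04395.

[8] B. Rodgers, *On the distribution of Rudin–Shapiro polynomials and lacunary walks on $SU(2)$*, Adv. Math. 320 (2017); arXiv:1606.01637.
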